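\documentclass[preprint,onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact multifractal exponents in critical neural field dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Landau-Ginzburg model of the cortex suggest that neural activity becomes multifractal near criticality, but the exponents have not been derived. We derive them for the nonlinear lattice model, without a mean-field closure. For all parameter values, the fine-scale scaling function and multifractal spectrum depend on a single ratio $\nu$ of drive to noise, which sets an exact system size beyond which the spectrum collapses to a point. At the continuous transition, we prove that the multifractal range extends to arbitrarily long times as the noise weakens. For small $\nu$ we obtain the cumulants of all orders, and show that the multifractality exponent $c_2$ can diverge at the critical point while vanishing on either side. The self-similarity exponent $c_1$ remains bounded. In a two-state reduction of the synchronization transition, by contrast, $c_1$ and $c_2$ diverge together.
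\end{abstract}

\maketitle

\section{Introduction}

Scale invariance is the main evidence for criticality in the brain, where it is observed in avalanches~\cite{Beggs} and in the amplitude of oscillations~\cite{Linkenkaer}. In a time series it is measured by the exponent $\zeta(q)$ with which the $q$-th moment of the fluctuations grows with the temporal scale. Brain recordings show a nonlinear $\zeta(q)$, which is to say multifractality~\cite{Ciuciu,LaRocca}. This is usually summarized by two log-cumulants: $c_1$ for self-similarity and $c_2<0$ for multifractality.

Dumeur, Wang, Palva and Ciuciu~\cite{Dumeur} connected these observations to criticality by simulating the Landau-Ginzburg model of di Santo \textit{et al.}~\cite{diSanto}. They found that $c_1$ and $|c_2|$ peak together at the synchronization transition, that $|c_2|$ stays small at a continuous transition, and that multifractality fades in large systems. They left open the derivation of the spectra, and asked whether the relation between $c_1$ and $c_2$ depends on the type of transition.

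To our knowledge, analytical results exist only for other observables or simpler processes. For one-variable models with demographic noise, they include drive-dependent avalanche exponents~\cite{Colaiori,diSantoLog} and finite-size avalanche cutoffs~\cite{Kojima}. Scaling arguments relate avalanches to multiscaling in growing interfaces~\cite{Lopez}. Spectra have been derived for jump diffusions whose Brownian part is nondegenerate or absent~\cite{Yang}. The closest example is the square of a fractional Brownian motion, which has a second regularity exponent on its zero set~\cite{Abry}.

Here, we compute the wavelet $p$-leader statistics of the mean activity in the lattice model of Ref.~\cite{Dumeur}, keeping its nonlinearities and its resource field. We first obtain the fine-scale spectrum for all parameter values. Our main result then gives the cumulants at long scales near the continuous transition. It shows that this transition, which appeared only weakly multifractal in simulations, produces arbitrarily large $|c_2|$. Finally, we solve a two-state reduction of the synchronization transition and find a different relation between $c_1$ and $c_2$.

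\section{Model and multifractal formalism}

\subsection{Landau-Ginzburg dynamics of the total activity}

On a periodic square lattice with $n=N^2$ sites, the activities $\rho_i\geq0$ and resources $R_i\in[0,\xi]$ obey the It\^o equations
\begin{equation}\label{eq:model}
\begin{cases}
\dd\rho_i=\left[(R_i-a)\rho_i+b\rho_i^2-\rho_i^3+h+D(\nabla^2\rho)_i\right]\dd t+\sigma\sqrt{\rho_i}\,\dd W_i,\\
\dd R_i=\left[(\xi-R_i)/\tau_R-R_i\rho_i/\tau_D\right]\dd t .
\end{cases}
\end{equation}
The $W_i$ are independent Brownian motions and $\nabla^2$ is the nearest-neighbor Laplacian. We take $b,D\geq0$ and all other parameters positive.

Let $\LL$ be the generator and $X=\sum_i\rho_i$. The cubic term gives $\LL X\leq\mathrm{const}-X$, and the quadratic variation of $X$ grows at rate $\sigma^2X$. By the standard Lyapunov argument, stationary solutions exist and have finite moments of all orders. Our results hold for any of them.

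The mean activity $X/n$ is proportional to $Y=2X/\sigma^2$. The Laplacian cancels in the sum over sites, so that exactly
\begin{equation}\label{eq:Y}
\dd Y=(\nu+gY)\,\dd t+\sqrt{2Y}\,\dd B,\qquad \nu=\frac{2hN^2}{\sigma^2}.
\end{equation}
Here $B$ is a Brownian motion and
\begin{equation*}
g=\frac1X\sum_i\rho_i\,(R_i-a+b\rho_i-\rho_i^2),
\end{equation*}
with $g=\xi-a$ when $X=0$. Equation~\eqref{eq:Y} is not closed, since the growth rate $g$ depends on both fields. We will only need bounds on $g$.

\subsection{Wavelet $p$-leaders and log-cumulants}

Let $\psi$ be a $C^1$ wavelet supported in $[0,A]$, for an integer $A\geq2$, with $\int\psi=0$ and $\int\psi^2=1$. The Daubechies wavelet used in Ref.~\cite{Dumeur} qualifies, with $A=5$. The coefficients at scale $s=2^j$ are $d(s,k)=s^{-1}\int Y(t)\,\psi(t/s-k)\,\dd t$. Fractional integration of order $\gamma$ is performed by multiplying them by $s^\gamma$. We assume $\gamma>1/2$, which covers the values $1$ and $1.5$ of Ref.~\cite{Dumeur}, and we also take $p=2$.

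The $p$-leader $\ell_{j,k}$ collects the coefficients at all scales $s/M$ in three adjacent dyadic intervals, with weight $1/M$~\cite{Jaffard}. Its law does not depend on $k$. For the interval $[0,3s)$ it equals $s^\gamma\ell(s)$, where
\begin{equation}\label{eq:leader}
\ell(s)^2=\sum_{M=1,2,4,\dots}M^{-1-2\gamma}\sum_{k=0}^{3M-1}d(s/M,k)^2 .
\end{equation}

The scaling function is defined by $\E\,\ell_{j,k}^{\,q}=s^{\zeta(q)+o(1)}$ as $s\to0$. The pointwise regularity $\alpha(t)$ is the lower limit of $\ln\ell_{j,k}/\ln s$ along the dyadic intervals containing $t$. The spectrum $\mathcal D(\alpha)$ is the Hausdorff dimension of the set of times with regularity $\alpha$.

We write $C_m(j)$ for the $m$-th cumulant of $\ln\ell_{j,k}$. As in data analysis, the log-cumulant $c_m$ is the least-squares slope of $C_m(j)$ against $\ln s$ over a range of consecutive octaves. With base-2 logarithms, $c_m$ would be divided by $(\ln2)^{m-1}$.

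\section{Results}

Throughout, $\nu$ is at most an arbitrary fixed $\nu_0$, and
\begin{equation*}
L=\ln(e+1/\nu).
\end{equation*}
For a random variable, $V=O(v)$ means $\|V\|_m\leq Cv$ for every $m\geq1$, where $\|V\|_m=(\E|V|^m)^{1/m}$. Positive constants $C$ and $c$ may depend on $m,\psi,\gamma,\nu_0$ and on the parameters that are held fixed.

\subsection{Scale invariance of the mean activity}

We say that the dynamics has time scale $T$ if
\begin{equation}\label{eq:T}
g\leq C/T,\qquad g=O(1/T),\qquad Y=O(T).
\end{equation}
For any fixed parameters this holds with $T=1$, because $-a-X^2\leq g\leq\xi-a+b^2/4$. Below the scale $T$, a leader is essentially determined by the activity at the start of its window.

\begin{lemma}\label{lem}
If $g^2Y=O(1/T)$ and $s\leq T$, then $\ell(s)=Z\sqrt{s\,(Y(0)+s)}$, where
\begin{equation}\label{eq:Z}
Z=O(1),\qquad 1/Z=O(\nu^{-\beta}),
\end{equation}
and $\beta\geq1$ depends only on $\gamma$. In particular $\ln Z=O(L)$. Moreover,
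$\sup_{0\leq t\leq3s}|Y(t)-Y(0)|=\sqrt{s\,(Y(0)+s)}\;O(1)$.
\end{lemma}

The proof is in Appendix~\ref{app:lemma}. Its main part is the bound on $1/Z$, which gives access to negative moments and logarithms.

\begin{theorem}\label{thm:spectrum}
For all parameter values and all real $q$,
\begin{equation}\label{eq:zeta}
\zeta(q)=\gamma q+\min\left(q/2,\;q+\nu\right).
\end{equation}
Almost surely, $\alpha(t)=\gamma+1/2$ wherever $Y(t)>0$, and $\alpha(t)=\gamma+1$ wherever $Y(t)=0$. The second value occurs if and only if $\nu<1$, that is, $N<\sigma/\sqrt{2h}$. In that case
\begin{equation*}
\mathcal D(\gamma+\tfrac12)=1,\qquad \mathcal D(\gamma+1)=1-\nu .
\end{equation*}
\end{theorem}

\begin{proof}
Let $F(y)=\PP(Y\leq y)$. Apply $\E\,\LL f(Y)=0$ with $f'(y)=-\int_y^\infty\varphi$, for test functions $\varphi$ on $(0,\infty)$. This shows that $F$ is absolutely continuous there, with
\begin{equation}\label{eq:flux}
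yF'(y)=\nu F(y)+\E[gY;\,Y\leq y].
\end{equation}
We use Eq.~\eqref{eq:T} with $T=1$. The upper bound on $g$ gives $F'\leq(\nu/y+C)F$. Since $F(1+2\E Y)\geq1/2$, it follows that $F(y)\geq cy^\nu$ for $y\leq1$. By H\"older's inequality, the last term of Eq.~\eqref{eq:flux} is at least $-CyF^{1-1/m}$. Hence $(y^{-\nu/m}F^{1/m})'\geq-Cy^{-\nu/m}$. Taking $m>2\nu_0+1$ and integrating from $y$ to $1$ gives $F(y)\leq Cy^\nu$.

These two bounds show that $U=\sqrt{s(Y+s)}$ satisfies $\E U^q=s^{\min(q/2,\,q+\nu)+o(1)}$. For any $\theta>1$, Lemma~\ref{lem} and H\"older's inequality give
\begin{equation*}
c\,(\E U^{q/\theta})^{\theta}\leq\E\,\ell(s)^q\leq C\,(\E U^{q\theta})^{1/\theta},
\end{equation*}
with constants that also depend on $q,\theta,\nu$. Letting $\theta\downarrow1$ proves Eq.~\eqref{eq:zeta}.

Next fix $\delta>0$ and a bounded time interval. By Markov's inequality and the Borel-Cantelli lemma, the three random factors in Lemma~\ref{lem} are at most $s^{-\delta}$ in all windows of small enough scale. If $Y(t)>0$, the activity at the start of the window around $t$ tends to $Y(t)$, so $\alpha(t)=\gamma+1/2$. If $Y(t)=0$, the oscillation bound forces that activity to be at most $2s^{1-2\delta}$, so $\alpha(t)=\gamma+1$.

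It remains to measure the zero set. When $g=0$, $2Y$ is a squared Bessel process of dimension $2\nu$. Such a process never hits zero if $\nu\geq1$. If $\nu<1$, it hits zero with positive probability in any time interval, and its zeros there then have dimension $1-\nu$~\cite{Bessel}. In our model $g$ is bounded as long as $Y$ is. Girsanov's theorem, applied up to the exit time from $[0,K]$ for each $K$, therefore transfers these statements to $Y$, conditionally on the past.

Finally, for $\nu<1$ zeros occur almost surely. Indeed, by stationarity, a path with no zero in the past almost surely has none in the future, whereas a future zero has positive conditional probability.
\end{proof}

At $\nu=1/2$ the spectrum is that of squared Brownian motion~\cite{Abry}, and the threshold $\nu=1$ is Feller's boundary criterion~\cite{Bessel}. As $N\to\infty$ at fixed $h$ and $\sigma$, the kink of $\zeta$ at $q=-2\nu$ moves to $-\infty$. At fine scales, multifractality is thus a finite-size effect with an exact threshold.

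\subsection{Multifractality near the critical point}

For generic parameters, Theorem~\ref{thm:spectrum} describes only scales below the microscopic time. The role of criticality is to extend this range. We consider the continuous transition of Ref.~\cite{Dumeur}, where $b=0$ and $\xi$ crosses $a$. On a finite lattice it becomes sharp as $\sigma\to0$, the limit of many neurons per site. For $\xi\leq a$, put
\begin{equation*}
T=\frac1{a-\xi+\sigma},\qquad x=\nu\ln\frac Ts .
\end{equation*}
Let $\kappa_m(x)$ be the $m$-th cumulant of $\min(\mathcal E,x)$, where $\mathcal E$ is exponential with mean one. In particular,
\begin{equation*}
\kappa_1(x)=1-e^{-x},\qquad \kappa_2(x)=1-2xe^{-x}-e^{-2x}.
\end{equation*}

\begin{theorem}\label{thm:critical}
Let $b=0$ and fix $N,a,D,\tau_R,\tau_D$. The following hold uniformly in $\sigma\leq1$, $\nu\leq\nu_0$, $|\xi-a|\leq a/2$ and $s=2^j$.

(i) Critical range: if $\xi\leq a$ and $s\leq T$, then
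\begin{align}
C_1(j)&=(\gamma+\tfrac12)\ln s+\tfrac12\ln T-\frac{\kappa_1(x)}{2\nu}+O(L),\label{eq:C1}\\
C_m(j)&=(-2\nu)^{-m}\left[\kappa_m(x)+O(\nu L)\right],\qquad m\geq2.\label{eq:Cm}
\end{align}
Also, at fixed $\nu$ and $q$, $\E\,\ell_{j,k}^{\,q}=T^{(1+\gamma)q}(s/T)^{\zeta(q)+o(1)}$ as $s/T\to0$, with $\zeta$ given by Eq.~\eqref{eq:zeta}.

(ii) Subcritical range: if $\xi\leq a$ and $T<s\leq1/\sigma$, then $\ell(s)=Z\sqrt{T^3/s}$, where $Z$ satisfies Eq.~\eqref{eq:Z} with a larger $\beta$. Hence $C_1(j)=(\gamma-\frac12)\ln s+\frac32\ln T+O(L)$ and $C_2(j)=O(L^2)$.

(iii) Supercritical range: if $\xi-a\geq\sigma[L+\ln(1/\sigma)]$ and $1\leq s\leq\sigma^2/(\xi-a)^3$, then $C_1(j)=(\gamma+\frac12)\ln s+\frac12\ln[(\xi-a)/\sigma^2]+O(L)$ and $C_2(j)=O(L^2)$.
\end{theorem}

\begin{proof}
We prove (i) here, and (ii) and (iii) in Appendix~\ref{app:off}.

\emph{Time scale.} Let $\mu=a-\xi$, $r_i=\xi-R_i\in[0,2a]$ and $Q=\sum_i(r_i\rho_i+\rho_i^3)$. Then
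\begin{equation}\label{eq:g}
\LL X=nh-\mu X-Q,\qquad 0\leq-(g+\mu)\leq\sum_ir_i+X^2 .
\end{equation}
Resource depletion saturates the activity only after a delay. To capture it, we compute
\begin{align*}
\LL\sum_ir_i\rho_i&=\sum_i\Big\{\frac{(\xi-r_i)\rho_i^2}{\tau_D}-\frac{r_i\rho_i}{\tau_R}+r_i\big[(R_i-a)\rho_i-\rho_i^3+h+D(\nabla^2\rho)_i\big]\Big\}\\
&\geq\frac{\xi X^2}{n\tau_D}-KQ
\end{align*}
for a constant $K$. We used $(\nabla^2\rho)_i\geq-4\rho_i$ and $r_i\rho_i^2\leq r_i\rho_i+2a\rho_i^3$.

Set $V=X-\lambda\sum_ir_i\rho_i$ with $\lambda=\min\{1/K,1/(4a)\}$. Then $X/2\leq V\leq X$ and $\LL V\leq nh-\mu X-cX^2$, and the quadratic variation of $V$ grows at rate at most $\sigma^2V$. Since $nh=\nu\sigma^2/2$, the identity $\E\,\LL V^m=0$ gives
\begin{equation}\label{eq:moments}
\mu_+\E V^m+c\,\E V^{m+1}\leq2\mu_-\E V^m+C\sigma^2\,\E V^{m-1}
\end{equation}
for integers $m\geq1$, where $\mu_\pm=\max(\pm\mu,0)$. Similarly, $\E\,\LL r_i^m=0$ gives $\|r_i\|_m\leq C\|X\|_m$.

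For $\mu\geq0$, Eq.~\eqref{eq:moments} and Jensen's inequality show that $X$ is both $O(\sigma^2/\mu)$ and $O(\sigma)$. With Eq.~\eqref{eq:g}, this yields
\begin{equation}\label{eq:bounds}
Y=O(T),\qquad g\leq0,\qquad g+\mu=O(\sigma).
\end{equation}
Thus Eq.~\eqref{eq:T} holds uniformly. The proof of Eq.~\eqref{eq:zeta}, with $t$ and $Y$ measured in units of $T$, now gives the statement on moments.

\emph{Law of the activity.} Stationarity gives $\E[-gY]=\nu$. Since $g\leq0$, the formula $\PP(Y^\circ\in\cdot)=\E[-gY;\,Y\in\cdot]/\nu$ defines a probability law. If $F^\circ$ is its distribution function, Eq.~\eqref{eq:flux} reads $yF'=\nu(F-F^\circ)$. The bounded solution is $F(y)=\int_0^\infty e^{-z}F^\circ(ye^{z/\nu})\,\dd z$. On an enlarged probability space we may therefore write
\begin{equation}\label{eq:factor}
Y(0)=Y^\circ e^{-\mathcal E/\nu},
\end{equation}
with $\mathcal E$ independent of $Y^\circ$. This extends a classical factorization of the gamma law~\cite{Stuart} to the nonlinear field.

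By Eq.~\eqref{eq:T}, $\E[T/Y^\circ]\leq T\,\E|g|/\nu\leq C/\nu$ and $\E[Y^\circ/T]=\E[|g|Y^2]/(\nu T)\leq C/\nu$. Hence $\ln(Y^\circ/T)=O(L)$. Inserting Eq.~\eqref{eq:factor} in Lemma~\ref{lem} gives
\begin{equation*}
\ln\ell(s)=\tfrac12\ln(sT)-\frac{\min(\mathcal E,x)}{2\nu}+O(L).
\end{equation*}
Equations~\eqref{eq:C1} and~\eqref{eq:Cm} follow from the multilinearity of cumulants and H\"older's inequality.
\end{proof}

\begin{corollary}\label{cor}
Let $\nu\to0$ and regress over $J$ consecutive octaves, with $L^2\ll J\ll1/\nu$. In the critical range, with $x$ evaluated at the central scale,
\begin{equation}\label{eq:c12}
c_1=\gamma+\frac{1+e^{-x}}2+o(1),\qquad
c_2=-\frac{e^{-x}\,(x-1+e^{-x})+o(1)}{2\nu}.
\end{equation}
In the subcritical range $(c_1,c_2)\to(\gamma-\frac12,0)$, and in the supercritical range $(c_1,c_2)\to(\gamma+\frac12,0)$.
\end{corollary}

\begin{proof}
Errors bounded by $\epsilon$ change a least-squares slope by at most $C\epsilon/J$. Moreover $\dd x/\dd\ln s=-\nu$, so $x$ varies by $O(\nu J)=o(1)$ across the range. It remains to differentiate $\kappa_1$ and $\kappa_2$, whose second derivatives are bounded.
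\end{proof}

The function $e^{-x}(x-1+e^{-x})$ is positive for $x>0$. It increases up to the positive root $x_*\approx1.59$ of $x=2-2e^{-x}$, where $c_2\approx-0.081/\nu$.

To follow $c_2$ across the transition at long scales, take $\sigma=e^{-u/\nu}$ and center the regression at $s\approx e^{v/\nu}$, with fixed $0<v<u\leq v+x_*$. At any fixed $\xi\in[a/2,a)$, $c_2\to0$. As $a-\xi$ decreases from $1/s$ to zero, $x$ rises from $0$ to $u-v$. The leading term of $|c_2|$ then grows monotonically and is largest at the critical point, where
\begin{equation*}
c_2\sim-\frac{e^{-x}(x-1+e^{-x})}{2u}\,\ln\frac1\sigma\;\to\;-\infty,\qquad x=u-v .
\end{equation*}
On the other side, $c_2\to0$ already at $\xi-a=\sigma[L+\ln(1/\sigma)]$. The peak thus has a long subcritical tail and an abrupt supercritical edge.

Eliminating $x$ from Eq.~\eqref{eq:c12} relates multifractality to self-similarity. For $x$ bounded away from $0$ and $\infty$,
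\begin{equation}\label{eq:rel1}
c_2\sim-\frac{z\,(z-1-\ln z)}{2\nu},\qquad z=2(c_1-\gamma)-1 .
\end{equation}

If instead $\nu$ is held fixed, $C_2(j)$ is bounded uniformly in $\sigma$, and $c_2=O(1/J)$ in all three ranges. Up to $O(1/J)$, $c_1$ still rises from $\gamma-\frac12$ in the subcritical range to $\gamma+\frac12$ in the critical range.

\subsection{Different multifractal scaling at phase coexistence}

Near the synchronization transition, the simulated field switches between synchronous spiking and asynchronous activity~\cite{Dumeur}. We describe this by a two-state reduction, which we assume and do not derive from Eq.~\eqref{eq:model}. The analyzed signal, either the activity or its envelope, is replaced at long scales by
\begin{equation}\label{eq:two}
S(t)=S_{\chi(t)}+N^{-1}\eta_{\chi(t)}\dot W(t).
\end{equation}
The phase $\chi\in\{1,2\}$ is a stationary Markov chain with exit rates $k_i$ and weights $\pi_i$. The means $S_1\neq S_2$ and amplitudes $\eta_i>0$ are fixed, and $\dot W$ is an independent white noise. Isolated singularities and mixtures of regimes are known to affect multifractal estimates~\cite{Oswiecimka,Vaghela}. For Eq.~\eqref{eq:two} the effect on the leaders can be computed.

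\begin{theorem}\label{thm:two}
Suppose that $\psi\neq0$ almost everywhere on $[0,A]$. Let $\Lambda=\ln(N\sqrt s)\to\infty$ with $k_1s$ and $k_2s$ fixed, and put $P(s)=\sum_i\pi_ie^{-(A+2)k_is}$. Then the leaders of $S$ satisfy
\begin{equation*}
C_1(j)=\gamma\ln s-\Lambda P(s)+o(\Lambda),\qquad C_2(j)=\Lambda^2P(s)[1-P(s)]+o(\Lambda^2).
\end{equation*}
Over the octave from $s$ to $2s$, therefore,
\begin{equation}\label{eq:rel2}
c_1\sim\Lambda\,\frac{P(s)-P(2s)}{\ln2},\qquad c_2=-\Lambda\,c_1\left[1-P(s)-P(2s)+o(1)\right].
\end{equation}
\end{theorem}

\begin{proof}
In time units of $s$, the signal is $S_\chi+e^{-\Lambda}\eta_\chi\dot W$ and the law of $\chi$ is fixed. The leader is a seminorm of the signal on $[0,A+2]$. That of $S_\chi$ is bounded, and that of $\eta_\chi\dot W$ is $O(1)$ because $\sum_MM^{1-2\gamma}<\infty$. Given $\chi$, the coefficient $d(1,0)$ is Gaussian with standard deviation at least $ce^{-\Lambda}$, so $\PP(\ell<ze^{-\Lambda})\leq Cz$. Hence $\Lambda^{-1}\ln\ell=O(1)$.

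With probability $P(s)$ there is no switch in $[0,A+2]$. Then only the noise contributes, and $\Lambda^{-1}\ln\ell\to-1$.

Otherwise one of the three coarsest wavelets contains a switch in its support. Its coefficient for $S_\chi$ is $(S_1-S_2)\sum_i\pm\Psi(t_i-k)$, where the $t_i$ are the switching times and $\Psi(t)=-\int_0^t\psi$. Given their number and the initial phase, the $t_i$ have a joint density. The level sets of $\Psi$ in $[0,A]$ have measure zero. This coefficient is therefore almost surely nonzero, and $\Lambda^{-1}\ln\ell\to0$. The uniform moment bounds give convergence of the cumulants.
\end{proof}

At equal weights $P(2s)=P(s)^2$. Then $c_2$ diverges to $-\infty$ as $\Lambda^2$ if $P(s)<(\sqrt5-1)/2$, and is positive if $P(s)$ is larger. The coefficients of $\Lambda$ in $c_1$ and of $\Lambda^2$ in $c_2$ tend to zero with $\min(k_1,k_2)s$, that is, when either phase becomes stable on the scale analyzed.

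\section{Discussion}

At the continuous transition, multifractality needs two ingredients. A weak drive spreads the logarithm of the activity over a range of order $1/\nu$, as Eq.~\eqref{eq:factor} shows. Critical slowing down then makes the leaders follow the activity up to the long scale $T$.

This bears on the comparison made in Ref.~\cite{Dumeur}. The two settings simulated there have $\nu\approx0.0033$ at the synchronization transition and $\nu\approx3.3$ at the continuous one. They differ in $\nu$ by a factor of $1000$, as well as in the type of transition. A rise in $c_1$ with small $|c_2|$ is what Theorem~\ref{thm:critical} gives for $\nu$ of order one, but Corollary~\ref{cor} shows that the same transition is strongly multifractal for small $\nu$. The size of $c_2$ alone therefore does not identify the transition. In recordings, a change in $c_2$ could reflect a change in background input.

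The joint behavior of the two exponents is more informative. In Eq.~\eqref{eq:rel1}, $c_2$ diverges while $c_1-\gamma$ stays between $1/2$ and $1$. In Eq.~\eqref{eq:rel2} both diverge, with $|c_2|$ generically of order $c_1^2$, in qualitative agreement with the joint peak seen at the synchronization transition. Provided that the two-state reduction describes that transition, the question of Ref.~\cite{Dumeur} has a positive answer: the relation between self-similarity and multifractality depends on the type of transition.

The measured $c_2$ should not be read as the width of a parabolic spectrum. The function in Eq.~\eqref{eq:zeta} is piecewise linear, with $\zeta''(0)=0$. The nonzero $c_2$ of Corollary~\ref{cor} is a slope over finitely many octaves, although that number grows without bound as $\nu\to0$.

Several problems remain. We have not derived Eq.~\eqref{eq:two} from the lattice model, so the peak observed at $\tau_D\approx99$ is not proved here. Theorem~\ref{thm:critical} holds at fixed $N$, stops at the scale $1/\sigma$, and covers only part of the supercritical side. Its constants have not been estimated, so it does not predict numerical values for a fit over a few octaves.

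In conclusion, the emergence of multifractality at a critical point is a provable property of the Landau-Ginzburg field, with exponents set by the ratio of drive to noise and by the distance to the transition.

\appendix

\section{Proof of Lemma~\ref{lem}}\label{app:lemma}

Replacing $Y(t)$ by $Y(st)/s$ preserves Eq.~\eqref{eq:Y} and multiplies $g^2Y$ by $s$. We may thus take $s=1$ and $g^2Y=O(1)$. Put
\begin{equation*}
y=1+Y(0),\qquad Y^*=\sup_{[0,A+2]}Y,\qquad \Theta=\int_0^{A+2}g^2Y\,\dd t=O(1).
\end{equation*}
Since $y$ is known at time zero, it can be moved inside stochastic integrals.

\emph{Upper bounds.} On any interval $I\subset[0,A+2]$,
\begin{equation}\label{eq:CS}
\int_I|g|Y\,\dd t\leq\Big(\int_Ig^2Y\,\dd t\Big)^{1/2}\Big(\int_IY\,\dd t\Big)^{1/2}.
\end{equation}
With the Burkholder-Davis-Gundy (BDG) inequality, Eq.~\eqref{eq:Y} then gives $\|Y^*/y\|_m\leq C+C\|Y^*/y\|_m^{1/2}$. The norm is finite, so $Y^*/y=O(1)$. The same two inequalities now give
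\begin{equation}\label{eq:osc}
\sup_{t,t'\in I}|Y(t)-Y(t')|=\sqrt y\;O(|I|^{1/2}).
\end{equation}
This proves the last claim of the lemma. Since $\int\psi=0$, it also gives $d(1/M,k)=\sqrt y\,O(M^{-1/2})$, and hence $Z=O(1)$.

\emph{Fine-scale coefficients measure the integrated activity.} The lower bound is in the spirit of Norris's lemma~\cite{Norris}. Fix a dyadic $M\geq A$ and let $M'=\lceil M/A\rceil$ and $t_i=Ai/M$. The coefficients $d_i=d(1/M,Ai)$, for $0\leq i<M'$, appear in Eq.~\eqref{eq:leader}. Their supports $[t_i,t_{i+1}]$ tile an interval containing $[0,1]$.

Let $\Psi(t)=-\int_0^t\psi$ and $\omega=\int\Psi^2$. Integrating by parts and freezing $Y$ at $t_i$ in the noise term gives
\begin{equation*}
d_i=\int\Psi(Mt-Ai)\,\dd Y=\sqrt{2\omega Y(t_i)/M}\;G_i+e_i ,
\end{equation*}
where $G_i$ is standard normal and independent of the past at $t_i$.

The drift contributes at most $C(1+\Theta Y^*)/M$ to $\sum_ie_i^2$, by Eq.~\eqref{eq:CS}. The freezing error contributes $y\,O(M^{-1/2})$, by BDG, Eq.~\eqref{eq:osc} and $(\sqrt u-\sqrt v)^2\leq|u-v|$. The terms $Y(t_i)(G_i^2-1)$ are martingale differences, so their sum is $y\,O(M^{1/2})$. By Eq.~\eqref{eq:osc}, the Riemann sum $(A/M)\sum_iY(t_i)$ differs from its integral by $y\,O(M^{-1/2})$. Using $(u+e)^2\geq u^2/2-e^2$, we obtain
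\begin{equation}\label{eq:sum}
\sum_id_i^2\geq\frac\omega A\,H-y\,O(M^{-1/2}),\qquad H=\int_0^1Y\,\dd t .
\end{equation}

\emph{The integrated activity is rarely small.} Integrating Eq.~\eqref{eq:Y} gives
\begin{equation*}
Y(0)+\frac\nu2=H-\int_0^1(1-t)\,gY\,\dd t-\int_0^1(1-t)\sqrt{2Y}\,\dd B .
\end{equation*}
The left side is at least $c\nu y$. Let $\epsilon\leq1$. On the event $H\leq\epsilon y$, the first integral is at most $\sqrt{\Theta\epsilon y}$ in absolute value. On the same event, the second equals its version stopped when $\int_0^tY$ exceeds $\epsilon y$, which is $\sqrt{\epsilon y}\,O(1)$ by BDG. Dividing by $y\geq1$ and applying Markov's inequality gives
\begin{equation*}
\PP(H\leq\epsilon y)\leq C(\sqrt\epsilon/\nu)^m .
\end{equation*}

Take $\epsilon=M^{-1/4}$. Since $Z^2\geq M^{-1-2\gamma}\sum_id_i^2/y$, Eq.~\eqref{eq:sum} yields
\begin{equation*}
\PP\big(Z<cM^{-1-\gamma}\big)\leq C\big(\nu M^{1/8}\big)^{-m}
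\end{equation*}
for all $m$ and all dyadic $M\geq A$. Hence $1/Z=O(\nu^{-8(1+\gamma)})$. \qed

\section{Scaling on either side of the critical point}\label{app:off}

\subsection{Proof of Theorem~\ref{thm:critical}(ii)}

Let $2T<\tau\leq1/\sigma$. This implies $\mu>\sigma$, so $T\leq1/\mu\leq2T$. Rewrite Eq.~\eqref{eq:Y} as
\begin{equation*}
\mu(Y-\nu/\mu)\,\dd t=\sqrt{2Y}\,\dd B+(g+\mu)Y\,\dd t-\dd Y .
\end{equation*}
Let $\varphi$ be a translate of $\psi$ or of $\psi^2$. Integrate against $\varphi(t/\tau)$, treat the last term by parts, and use Eq.~\eqref{eq:bounds}. This gives
\begin{equation}\label{eq:avg}
\mu\int\varphi(t/\tau)\,(Y-\nu/\mu)\,\dd t=\int\varphi(t/\tau)\sqrt{2Y}\,\dd B+O(T)=O(\sqrt{\tau T}).
\end{equation}
Thus $d(\tau,k)=O(\sqrt{T^3/\tau})$. This also holds for $\tau\leq2T$, because $d(\tau,k)=O(T)$. Summing in Eq.~\eqref{eq:leader} gives $Z^2=O(\sum_MM^{1-2\gamma})=O(1)$.

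For the lower bound, fix a dyadic $M\geq A$. Suppose first that $M^2<s/T$, and put $\tau=s/M>MT$. For $0\leq i<M'=\lceil M/A\rceil$, Eq.~\eqref{eq:avg} gives $\mu\tau\,d(\tau,Ai)=I_i+O(T)$, where the $I_i$ are stochastic integrals over disjoint intervals. By Eq.~\eqref{eq:avg} for $\psi^2$, their quadratic variations are $\langle I_i\rangle=2\tau\nu/\mu+O(\tau TM^{-1/2})$. The terms $I_i^2-\langle I_i\rangle$ are martingale differences of size $O(\tau T)$. Therefore
\begin{equation*}
\sum_i\big[\mu\tau\,d(\tau,Ai)\big]^2=M'\tau T\Big[\frac{2\nu}{\mu T}+O(M^{-1/2})\Big].
\end{equation*}
Since $\mu T\leq1$, we obtain $\PP(Z^2<\nu M^{-1-2\gamma})\leq C(\nu\sqrt M)^{-m}$.

Suppose next that $M^2\geq s/T$, and let $s_0\in(T/2,T]$ be dyadic. Equation~\eqref{eq:leader} gives $\ell(s)^2\geq(s_0/s)^{1+2\gamma}\ell(s_0)^2$. Lemma~\ref{lem} gives $\ell(s_0)\geq Z_0s_0$ with $1/Z_0=O(\nu^{-\beta})$. Hence $Z\geq cM^{-1-2\gamma}Z_0$.

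In both cases $\PP(Z<c\sqrt\nu\,M^{-2-2\gamma})\leq C(\nu^{\beta}\sqrt M)^{-m}$ for all $m$. This proves Eq.~\eqref{eq:Z} with a larger exponent. \qed

\subsection{Proof of Theorem~\ref{thm:critical}(iii)}

Put $\varepsilon=\xi-a$, $w=\varepsilon/\sigma\geq1$ and $Y_+=\varepsilon/\sigma^2$. Equations~\eqref{eq:g} and~\eqref{eq:moments} give $X=O(\varepsilon)$, $g=O(\varepsilon)$ and $Y=O(Y_+)$. Lemma~\ref{lem} therefore applies for $s\leq\sigma^2/\varepsilon^3\leq Y_+$. It remains to show that $\ln[(Y+s)/Y_+]=O(1)$, and only the negative part needs an argument.

Let $\phi=\exp(-\tau_R\sum_ir_i)\in[c,1]$ and $\tilde Y=\phi Y$. The derivative of $\phi$ cancels the term $\sum_ir_i$ in Eq.~\eqref{eq:g}, so that
\begin{equation*}
\LL\tilde Y\geq\nu\phi+\tilde Y(\varepsilon-CX-X^2).
\end{equation*}
The quadratic variation of $\tilde Y$ grows at rate at most $2\tilde Y$. For $f=e^{-\varepsilon\tilde Y/2}$, the identity $\E\,\LL f=0$ then gives
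\begin{equation*}
\nu\,\E[\phi f]\leq\E\big[f\tilde Y\,(CX+X^2-\varepsilon/2)\big].
\end{equation*}
The integrand on the right is positive only if $X\geq c\varepsilon$, and there $f\leq e^{-cw^2}$. Hence $\E f\leq C\nu^{-1}w^2e^{-cw^2}$.

For a small constant $\delta$, Markov's inequality and $1/\nu\leq e^w$ give
\begin{equation*}
\PP(Y<\delta Y_+)\leq e^{\delta w^2/2}\,\E f\leq Ce^{-cw^2}.
\end{equation*}
Since $s\geq1$, we always have $\ln[Y_+/(Y+s)]\leq\ln(w/\sigma)\leq2w$. The product $w^me^{-cw^2}$ is bounded for every $m$, which completes the proof. \qed

\end{document}
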